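\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=25mm,right=25mm,bottom=25mm,left=25mm]{geometry}
\usepackage[hypertexnames=false,hidelinks]{hyperref}

\newcommand\F{\mathbb{F}}
\newcommand\AGL{\operatorname{AGL}}
\newcommand\Symgrp{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[The group $A_4$ refutes the common neighbour conjectures]{The group $A_4$ refutes the common neighbour conjectures at every base size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised Saxl graph of a permutation group joins two points if some base of minimum size contains both. Rizzoli and Thomas showed that, at every base size $B\ge2$, there are infinitely many primitive groups for which this graph has two nonadjacent vertices without a common neighbour. We give a short, self-contained proof of their theorem. The examples are the groups $(\F_p^3{:}A_4)\wr S_r$, where $p\ge5$ is any prime and $r$ depends on $p$ and $B$. The proof rests on the fact that $A_4$ contains no $4$-cycle.
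\end{abstract}

\maketitle

\section{Introduction}

Let $G\le\Symgrp(\Omega)$, with $\Omega$ finite. A set of points is a \emph{base} for $G$ if only the identity fixes all of them, and the minimum cardinality of a base is the \emph{base size} $b(G)$. When $b(G)\ge2$, the \emph{generalised Saxl graph} $\Sigma(G)$ is the graph on $\Omega$ whose edges are the $2$-subsets of bases of size $b(G)$. This graph is due to Burness and Giudici \cite{BG} for $b(G)=2$, and to Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR} in general. The same is true of the following conjecture; see \cite[Conjecture~4.5]{BG} and \cite[Conjecture~1.2]{FHLR}.

\begin{conj}[Common Neighbour Conjecture]\label{cnc}
If $G$ is primitive and $b(G)\ge2$, then every pair of vertices of $\Sigma(G)$ has a common neighbour.
\end{conj}

The conjecture holds for many groups, among them the almost simple primitive groups with soluble point stabilisers \cite{BHs,FHLR}. However, Rizzoli and Thomas \cite[Theorem~1.2]{RT} recently showed that it fails at every base size.

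\begin{thm}[Rizzoli--Thomas]\label{mainthm}
Let $B\ge2$ be an integer. There are primitive groups $G$ of arbitrarily large degree such that $b(G)=B$ and some two vertices of $\Sigma(G)$ are nonadjacent and have no common neighbour.
\end{thm}

The purpose of this note is to give a simpler proof. The only earlier proof that we know is the one in \cite[Section~6]{RT}. It starts from a Frobenius group of odd order and degree $3^d$, acting on its deleted permutation module over $\F_2$. Irreducibility is established by means of characters over $\F_4$ and Clifford's theorem, and regular orbits are obtained from a fixed point estimate. The base size of a suitable wreath product is then deduced from the growth of the number of regular orbits on tuples, together with a formula from \cite{FHLR}. Finally, two counting arguments on the coordinates of a base deal with adjacency and with common neighbours.

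We make two changes. First, we replace the Frobenius groups by the single group $A_4$, acting in dimension three, and we let the characteristic vary. A regular vector can then be written down, and irreducibility follows by adding three vectors. Secondly, we show in Lemma~\ref{criterion} that the base size, the nonadjacency and the absence of a common neighbour all follow from two properties: the group has a unique regular orbit on $B$-tuples, and every element taking one given point to another is a derangement. No estimates, counting or character theory remain, and the proof quotes no result from the literature.

Several ingredients come from earlier work. From \cite[Section~6]{RT} we keep the shape of the construction, namely an affine group on a deleted permutation module, wreathed with the symmetric group whose degree is its number of regular orbits on $B$-tuples. The idea of summing a nearly constant vector over a cycle is taken from \cite[Lemma~6.3]{RT}, and the derangement condition occurs for a base-two group in the proof of \cite[Lemma~5.1]{RT}. Lemma~\ref{wreath} is a case of the standard description of bases in product action, which goes back to Bailey and Cameron \cite{BC}; Burness and Huang \cite{BH} applied this description to Conjecture~\ref{cnc}. It is observed in \cite[Section~1.3]{FHLR} that a unique regular orbit on $b(G)$-tuples makes $\Sigma(G)$ arc-transitive. Finally, the absence of $n$-cycles from $A_n$ for even $n$ is used in \cite[Example~1.1]{Cu} to show that every element has a nonzero fixed vector in the deleted permutation module.

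\section{Preliminaries}\label{sec:prelim}

All groups are finite and act on the right. An orbit is \emph{regular} if its points have trivial stabiliser, and a \emph{derangement} is a permutation without fixed points. Groups act on tuples entrywise, so a tuple lies in a regular orbit precisely when its entries form a base. In the \emph{product action} of $X\wr S_r$ on $\Gamma^r$, the subgroup $X^r$ acts coordinatewise and $S_r$ permutes the coordinates.

\begin{lem}\label{wreath}
Suppose that $X$ has exactly $r\ge1$ regular orbits on a set $\Gamma$. Then $X\wr S_r$ has exactly one regular orbit on $\Gamma^r$ in product action.
\end{lem}

\begin{proof}
We claim that $\gamma=(\gamma_1,\dots,\gamma_r)$ has trivial stabiliser if and only if its entries lie in distinct regular $X$-orbits. If $X_{\gamma_i}\ne1$, then a nontrivial element of the $i$th factor of $X^r$ fixes $\gamma$. If two entries lie in the same $X$-orbit, then some image of $\gamma$ has two equal entries, and so is fixed by a transposition in $S_r$. Conversely, if the entries lie in distinct orbits then the stabiliser of $\gamma$ is contained in $X^r$, and it is trivial if these orbits are regular.

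Thus the tuples with trivial stabiliser are those having one entry in each of the $r$ regular $X$-orbits. Such tuples exist, and $X\wr S_r$ permutes them transitively.
\end{proof}

The next lemma contains all that we need about $\Sigma(G)$.

\begin{lem}\label{criterion}
Let $W$ be a finite vector space of odd characteristic, let $G\le\AGL(W)$, and let $B\ge2$ and $\mathbf0\ne z\in W$. Suppose that
\begin{enumerate}
\item[(i)] $G$ has exactly one regular orbit on $W^B$, and
\item[(ii)] every element of $G$ that maps $\mathbf0$ to $z$ is a derangement of $W$.
\end{enumerate}
Then $b(G)=B$, and the vertices $\mathbf0$ and $z$ of $\Sigma(G)$ are nonadjacent and have no common neighbour.
\end{lem}

\begin{proof}
By (i) we have $b(G)\le B$. If $b(G)<B$, then some $(B-1)$-tuple has trivial stabiliser. Appending $\mathbf0$ and $z$ to it gives two $B$-tuples lying in different regular orbits, contrary to (i). Hence $b(G)=B$, and by (i) the group $G$ is transitive on the ordered bases of size $B$.

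If $\mathbf0$ and $z$ are adjacent, then there are ordered bases $(\mathbf0,z,\dots)$ and $(z,\mathbf0,\dots)$ of size $B$, so some $g\in G$ interchanges $\mathbf0$ and $z$. Being affine, $g$ fixes the midpoint $z/2$, contrary to (ii).

If $x$ is a common neighbour, then there are ordered bases $(x,\mathbf0,\dots)$ and $(x,z,\dots)$ of size $B$, so some $g\in G$ fixes $x$ and maps $\mathbf0$ to $z$. This also contradicts (ii).
\end{proof}

\section{Counterexamples at every base size}\label{sec:everybase}

Fix $B\ge2$ and a prime $p\ge5$. Let $A_4$ permute the coordinates of
\[
V=\{(v_1,v_2,v_3,v_4)\in\F_p^4 \mid v_1+v_2+v_3+v_4=0\},
\]
and let $L=V{:}A_4$ act affinely on $V$. The only nontrivial permutation in $S_4$ fixing $w=(1,-1,0,0)$ is $(3\,4)$, which is odd. Hence $(\mathbf0,w,\dots,w)\in V^B$ has trivial stabiliser in $L$, and so the number $r$ of regular $L$-orbits on $V^B$ is positive. Define
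\[
G_{B,p}=L\wr S_r=W{:}M,\qquad\text{where } W=V^r \text{ and } M=A_4\wr S_r,
\]
acting on $W$ in product action. We regard $W$ as a subspace of $\F_p^{4r}$, on which $M$ acts by permuting the $4r$ coordinates. These fall into $r$ \emph{cells} of size four, which are permuted by $M$, and the first cell is $\{1,2,3,4\}$. Set
\[
u=(1,1,1,-3)\in V,\qquad z=(u,\mathbf0,\dots,\mathbf0)\in W.
\]

\begin{lem}\label{primitive}
The group $G_{B,p}$ is primitive on $W$.
\end{lem}

\begin{proof}
As $G_{B,p}$ contains all translations, a block containing $\mathbf0$ is an $M$-invariant subspace $U$ of $W$. Suppose that $U$ contains a nonzero vector $x=(x_1,\dots,x_r)$, where $x_i\in V$. We must show that $U=W$.

Using $S_r$, we may assume that $x_1\ne\mathbf0$. No nonzero vector of $V$ is constant, so $x_1$ is moved by some $h\in A_4$. Then $x^{(h,1,\dots,1)}-x$ is a vector $(v,\mathbf0,\dots,\mathbf0)\in U$ with $v\ne\mathbf0$. Using $A_4$, we may assume that $v_4\ne0$. For $c=(1\,2\,3)$ we have
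\[
v+v^c+v^{c^2}=(-v_4,-v_4,-v_4,3v_4)=-v_4u,
\]
so $z\in U$. The differences between the $A_4$-images of $u$ are the vectors $4(e_i-e_j)$, where $e_1,\dots,e_4$ is the standard basis of $\F_p^4$, and these span $V$. Hence the $M$-images of $z$ span $W$, and $U=W$.
\end{proof}

\begin{lem}\label{derange}
Every element of $G_{B,p}$ that maps $\mathbf0$ to $z$ is a derangement of $W$.
\end{lem}

\begin{proof}
Such an element has the form $x\mapsto x^m+z$ with $m\in M$. If it fixes $x$, then $z=x-x^m$, so the coordinates of $z$ sum to zero over each cycle of $m$ on $\{1,\dots,4r\}$. Over the cycle $\Lambda$ containing $4$, the sum is
\[
|\Lambda\cap\{1,2,3\}|-3.
\]
Since $p\ge5$, it follows that $\Lambda$ contains the whole of the first cell. A power of $m$ taking $4$ to a point of this cell preserves the cell. Therefore the stabiliser of the cell in $\langle m\rangle$ induces on it a transitive cyclic subgroup of $A_4$. This is impossible, as $A_4$ contains no $4$-cycle.
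\end{proof}

\begin{thm}\label{genthm}
Let $B\ge2$ and let $p\ge5$ be prime. Then $G_{B,p}$ is a primitive affine group of degree $p^{3r}$ and base size $B$, and the vertices $\mathbf0$ and $z$ of $\Sigma(G_{B,p})$ are nonadjacent and have no common neighbour.
\end{thm}

\begin{proof}
Primitivity is Lemma~\ref{primitive}. Transposing arrays identifies $W^B=(V^r)^B$ with $(V^B)^r$, on which $L\wr S_r$ acts in product action. By the choice of $r$, Lemma~\ref{wreath} with $X=L$ and $\Gamma=V^B$ shows that $G_{B,p}$ has exactly one regular orbit on $W^B$. This is hypothesis (i) of Lemma~\ref{criterion}, and Lemma~\ref{derange} is hypothesis (ii). The result follows.
\end{proof}

Since $p^{3r}\ge p^3$ and $p$ may be arbitrarily large, this proves Theorem~\ref{mainthm}.

We conclude by finding $r$, although its value was not needed above. Translating the first entry of a tuple to $\mathbf0$ shows that $r$ is the number of regular $A_4$-orbits on $V^{B-1}$. Put $q=p^{B-1}$, and identify $V^{B-1}$ with the set of $q^3$ quadruples of elements of $\F_p^{B-1}$ that have sum zero. Those with nontrivial stabiliser are the rearrangements of $(a,a,a,-3a)$ and of $(a,a,-a,-a)$, and there are $1+4(q-1)+3(q-1)$ of them. Hence
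\[
r=\frac{q^3-7q+6}{12}=\frac{(q-1)(q-2)(q+3)}{12}.
\]
For example, $G_{2,5}=\F_5^{24}{:}(A_4\wr S_8)$.

\begin{thebibliography}{9}

\bibitem{BC}
R.~F. Bailey and P.~J. Cameron, \emph{Base size, metric dimension and other invariants of groups and graphs}, Bull. Lond. Math. Soc. \textbf{43} (2011), 209--242.

\bibitem{BG}
T.~C. Burness and M.~Giudici, \emph{On the Saxl graph of a permutation group}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 219--248.

\bibitem{BHs}
T.~C. Burness and H.~Y. Huang, \emph{On the Saxl graphs of primitive groups with soluble stabilisers}, Algebr. Comb. \textbf{5} (2022), 1053--1087.

\bibitem{BH}
T.~C. Burness and H.~Y. Huang, \emph{On base sizes for primitive groups of product type}, J. Pure Appl. Algebra \textbf{227} (2023), 107228.

\bibitem{Cu}
J.~Cullinan, \emph{Unisingular Specht modules}, arXiv:2406.16558 (2024).

\bibitem{FHLR}
S.~D. Freedman, H.~Y. Huang, M.~Lee and K.~Rekv\'enyi, \emph{On the generalised Saxl graphs of permutation groups}, Algebr. Comb. \textbf{9} (2026), 611--648.

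\bibitem{RT}
A.~Rizzoli and A.~R. Thomas, \emph{Common neighbour conjectures for Saxl graphs fail at every base size}, arXiv:2609.01367 (2026).

\end{thebibliography}

\end{document}
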